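\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\C}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\epi}{epi}
\numberwithin{equation}{section}

\begin{document}

\title[Noncompact affine normal flow]
{Long time behavior of the affine normal flow of noncompact hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the long time behavior of the affine normal flow of
complete noncompact convex hypersurfaces in $\R^{n+1}$, $n\geq 2$. We give a
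necessary and sufficient condition on the initial hypersurface for the
normalized flow to converge. We prove that the limit is then an expanding
soliton, and we classify all solitons. The condition is satisfied by every
semialgebraic initial hypersurface. In contrast, the flow of a generic entire
convex graph accumulates at every noncompact soliton.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Let $\R^{n+1}$, $n\geq2$, be equipped with its standard volume $|\cdot|$, and set
\[\al=\frac1{n+2},\qquad \ga=\frac{n+2}{2}.\]
We are interested in convex hypersurfaces which evolve by
\be\label{flow}
\frac{\p X}{\p t}=-K^{\al}\nu,
\ee
where $K$ is the Gauss curvature and $\nu$ is the outer unit normal. Up to a
tangential term, the right hand side is the Blaschke normal. Thus \eqref{flow}
is the affine normal flow, and it commutes with unimodular (that is, volume
preserving) affine maps.

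By a \emph{solution} we mean a smooth family of closed convex sets $E_t$ whose
boundaries are smooth, positively curved, and have the normal velocity
\eqref{flow}. It \emph{starts from} $E$ if $E$ is the closure of
$\bigcup_{t>0}E_t$. We take the initial set from the class
\[\C=\{E\subset\R^{n+1}\mid E \text{ is closed, convex, unbounded, has interior
points, and contains no line}\}.\]
Nothing is assumed about the regularity of $\p E$ or about its behavior at
infinity. Convergence of closed convex sets always means locally uniform
convergence of their distance functions. Each $E\in\C$ is the starting point of
exactly one solution, which exists for all $t>0$ (see Proposition \ref{wp}).
We denote it by $E_t$.

To describe $E_t$ for large $t$ we have to rescale it, and dilations alone are
not enough for this. Choose coordinates in which the caps
$E\cap\{x_{n+1}\leq\sigma\}$ are compact, and let $Z(\la)$ be the cap of volume
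$\la^{\ga}$. A family of affine maps $g_\la$, $\la\geq1$, is called a
\emph{normalization} of $E$ if
\be\label{norm}
|\det g_\la|=\la^{-\ga}\quad\text{and the sets $g_\la Z(\la)$ lie in a fixed ball.}
\ee

\begin{rmk}\label{rmk1}
Normalizations exist by John's lemma. A convex body of volume one in a fixed
ball contains a ball of fixed radius. Hence any two normalizations differ by a
bounded family of unimodular affine maps.
\end{rmk}

Let $V(x)=Ax+b$ be an affine vector field, and write $\tr V=\tr A$. A smooth,
positively curved boundary of a convex set is a \emph{$V$-soliton} if
\be\label{soliton}
K^{\al}=-\langle V,\nu\rangle.
\ee
It is \emph{expanding} if $\tr V>0$, and then a dilation makes $\tr V=\ga$. We
call $P\in\C$ a \emph{generalized cone} if it is invariant under the flow of an
affine vector field with nonzero trace.

The flow of closed hypersurfaces has been understood for a long time. By the
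work of Sapiro and Tannenbaum \cite{ST} on curves and of Andrews \cite{A96} in
all dimensions, a closed convex hypersurface shrinks to a point and its shape
tends to an ellipsoid. For noncompact hypersurfaces the closest earlier work is
that of Loftin and Tsui \cite{LT1,LT2}. They constructed a solution starting from
any $E\in\C$ by approximation, studied limits of support functions of solutions,
and proved that ancient solutions are ellipsoids or paraboloids. They also showed
that the solution starting from a cone is the hyperbolic affine sphere of Calabi
and Cheng--Yau \cite{Ca,CY}. In the plane, the solitons were classified by de
Lima and Montenegro \cite{LM}. For flows by general powers $K^\beta$, complete
homothetic and translating solutions were found by Urbas \cite{U}, and long time
existence for complete graphs was proved in \cite{CDKL}. Choi, Choi and
Daskalopoulos \cite{CCD} proved convergence to a translator when $\beta>\frac12$
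and the initial hypersurface lies in a cylinder. This range does not contain the
affine power.

To our knowledge, the noncompact counterpart of Andrews' theorem has remained
open: which solutions of \eqref{flow} converge modulo affine maps, and what are
the possible limits? The next two theorems answer this question.

\begin{theo}\label{main}
Let $E\in\C$ and let $g_\la$ be a normalization of $E$.
\begin{enumerate}
\item The family $g_\la E$ is relatively compact in $\C$. If $g_{\la_j}E\to G$,
then $g_{\la_j}\p E_{\la_jt}\to\p G_t$ locally smoothly for $t\in(0,\infty)$.
\item The hypersurfaces $g_\la\p E_\la$ converge as $\la\to\infty$ if and only if
the sets $g_\la E$ converge. In this case $P=\lim g_\la E$ is a generalized cone,
and the limit hypersurface is the expanding soliton $\p P_1$.
\item Suppose that $E$ is semialgebraic or, more generally, definable in an
o-minimal expansion of the real field. Then the convergence in {\rm(2)} holds for
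a suitable normalization.
\item There is a residual set of coercive convex functions $f:\R^n\to\R$, in the
topology of locally uniform convergence, with the following property. If
$E=\epi f$, then for every $G\in\C$ there is a sequence $\la_j\to\infty$ along
which $g_\la\p E_\la$ converges to a unimodular image of $\p G_1$.
\end{enumerate}
\end{theo}

\begin{theo}\label{class}
The map $P\mapsto\p P_1$ is a bijection from the generalized cones onto the
hypersurfaces which satisfy \eqref{soliton} for some $V$ with $\tr V=\ga$. For
such a field $V$, the hypersurface $\p P_1$ is a $V$-soliton if and only if $P$ is
invariant under the flow of $V$. A $V$-soliton with $\tr V\leq0$ is an ellipsoid
or an elliptic paraboloid.
\end{theo}

\begin{rmk}
Part {\rm(3)} of Theorem \ref{main} covers the graphs of all coercive convex
polynomials. By Wilkie's theorem \cite{W}, it also covers coercive convex
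functions built from polynomials, $\exp$ and $\log$. In part {\rm(4)}, a single
solution returns infinitely often to the shape of the paraboloid and to the shape
of every complete hyperbolic affine sphere. We do not obtain a rate of convergence
in {\rm(3)}, and we do not treat $n=1$.
\end{rmk}

\begin{rmk}
The existence part of Proposition \ref{wp} and the last sentence of Theorem
\ref{class} are due to Loftin and Tsui \cite{LT1}. So is the use of Andrews'
estimate for the cubic form on noncompact solutions. We give proofs because we
need the estimates in a form which depends only on local bounds for the support
function. Proving uniqueness by comparison with a dilated solution is a known
device, see \cite{A00,CCD}. The relation between rescaled solutions and rescaled
initial data, and the oscillation which results from it, appear for diffusion
equations in V\'azquez--Zuazua \cite{VZ}. For an oscillating mean curvature flow
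see Ecker--Huisken \cite{EH}.
\end{rmk}

The paper is arranged as follows. Section \ref{special} records the symmetries of
\eqref{flow}, the equation for the Legendre transform, and the facts about compact
solutions that we quote. In Section \ref{local} we derive local estimates for
compact solutions. In Section \ref{solv} we use them to show that $E_t$ exists, is
unique, and depends continuously on $E$. Theorem \ref{class} is proved in Section
\ref{sol}, and Theorem \ref{main} in Section \ref{conv}.

\section{Special solutions and the Legendre transform}\label{special}

An invertible affine map $g$ carries the Blaschke normal $\xi$ of a hypersurface
$M$ to $|\det g|^{1/\ga}$ times the Blaschke normal of $gM$. Therefore
\be\label{inv}
\text{if $E_t$ is a solution and $|\det g|=\la^{-\ga}$, then $gE_{\la t}$ is a solution.}
\ee
Balls shrink to their centers in finite time. By \eqref{inv}, an ellipsoid of
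volume $v$ shrinks to its center at time $c(n)v^{1/\ga}$. These ellipsoids will be
our inner barriers. We use freely the avoidance principle: a compact solution
which initially lies in the interior of another solution stays inside it.

Next let $\p F$ be a $V$-soliton, let $\varphi_\tau$ be the flow of $V$, and put
$a=\tr V/\ga$. Equation \eqref{soliton} says that $\xi-V$ is tangent to $\p F$.
Since $\det\varphi_\tau=e^{a\ga\tau}$, the Blaschke normal of $\varphi_\tau\p F$
equals $e^{-a\tau}V$ up to a tangential term. Hence
\be\label{solflow}
\varphi_\tau F \text{ is a solution with respect to a time $t$ satisfying }
dt=e^{a\tau}d\tau.
\ee

For a closed convex set $E$ without lines, let $h_E(y)=\sup_{x\in E}x\cdot y$ and
\[U_E=\{y\in\Sn\mid y\cdot v<0\text{ for all recession directions $v\neq0$ of }E\}.\]
This set is open and nonempty. If $y\in U_E$, the caps $E\cap\{x\cdot y\geq c\}$
are compact. If $E\in\C$ and $y\notin U_E$, then every such cap with $c<h_E(y)$
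contains a half-cylinder, so it has infinite volume. If $E^j\to E$ in $\C$, then
each compact subset of $U_E$ lies in $U_{E^j}$ for large $j$, and
$h_{E^j}\to h_E$ uniformly on it. Indeed, if $y_j\to y\in U_E$ and $x_j\in E^j$
is an unbounded sequence with $x_j\cdot y_j$ bounded below, then we obtain a
recession direction $v\neq 0$ of $E$ with $y\cdot v\geq0$, which is impossible.

The support function $h(y,t)=h_{E_t}(y)$ of a solution is smooth for
$y\in U_{E_t}$, and there it satisfies
\be\label{heq}
h_t=-\det(\nabla^2h+hI)^{-\al},\qquad \nabla^2h+hI>0.
\ee
The function $s(p,t)=h((p,-1),t)$, $p\in\R^n$, is the Legendre transform of the
lower boundary of $E_t$. In terms of $s$, equation \eqref{heq} becomes
\be\label{seq}
s_t=-\frac1w,\qquad w=(\det D^2s)^{\al}.
\ee
In these coordinates the Blaschke metric is $ws_{ij}$. Up to a constant factor,
the cubic form is
\be\label{cubic}
C_{ijk}=ws_{ijk}-w_is_{jk}-w_js_{ik}-w_ks_{ij}.
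\ee
This follows by differentiating the metric with the connection induced by the
conormal $w(p,-1)$, whose symbols are $(w_i\delta_{jk}+w_j\delta_{ik})/w$.

We quote the following results. In them and below, a \emph{smooth body} is a
compact convex set with smooth, positively curved boundary.

\begin{theo}[\cite{Ch85,Ch91,A96}]\label{known}
A smooth body $B$ has a unique smooth evolution $B_t$, $0\leq t<T_B$, by
\eqref{flow}, and $B_t$ shrinks to a point as $t\to T_B$. Moreover:
\begin{enumerate}
\item for each fixed normal direction, $t^{\frac n{2n+2}}K^\al$ is nondecreasing
in $t$;
\item the norm of the cubic form in the Blaschke metric satisfies
$|C|^2\leq c(n)/t$.
\end{enumerate}
\end{theo}

We also need John's lemma in a form which respects the height function.

\begin{lemm}\label{john}
Let $Z$ be a convex body with $0\in Z$, on which $x_{n+1}$ has range $[0,\sigma]$.
Then there is a linear map $k$ with $(kx)_{n+1}=x_{n+1}/\sigma$ such that $kZ$
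lies in $\{|x|\leq n+1\}$ and contains a ball of radius $\frac1{2n+2}$.
\end{lemm}
\begin{proof}
Map the John ellipsoid of $Z$ to a ball by a linear map. After composing with a
rotation and a dilation, the last row of this map is the required one. If the ball
has radius $r$, then $kZ$ lies in the concentric ball of radius $(n+1)r$. Since
$kZ$ has height one, $2r\leq1\leq2(n+1)r$, and the lemma follows.
\end{proof}

\section{Local estimates}\label{local}

Throughout this section $B$ is a smooth body.

\subsection{$C^0$ estimates}
We first locate $B_t$ between two floating bodies of $B$, in the sense of
\cite{SW}.

\begin{lemm}\label{cap}
There are constants $c_1,c_2>0$, depending only on $n$, such that the following
hold for every closed half-space $H$ and every $t>0$.
\begin{enumerate}
\item If $|B\cap H|>c_1t^\ga$, then $t<T_B$ and $B_t$ meets $H$.
\item If $t<T_B$ and $B_t$ meets $H$, then $|B\cap H|\geq c_2t^\ga$.
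\end{enumerate}
\end{lemm}
\begin{proof}
By John's lemma, the interior of $B\cap H$ contains an ellipsoid of volume at least
$c(n)|B\cap H|$. If $c_1$ is large, this ellipsoid survives beyond time $t$, so
its center belongs to $B_t$. This proves (1).

For (2), we may shrink $H$ until it just touches $B_t$. Choose coordinates
$x=(x',x_{n+1})$ in which $H=\{x_{n+1}\leq\sigma\}$ and the origin is the lowest
point of $B$. The ratio $|B\cap H|/t^\ga$ is invariant under \eqref{inv}. By Lemma
\ref{john} we may therefore assume that
\[\sigma=1,\qquad B\cap H\subset\{|x|\leq n+1\},\qquad |B\cap H|\geq c(n),\]
and we have to bound $t$ from above.

By convexity, $|x'|\leq(n+1)\max\{1,x_{n+1}\}$ on $B$. Also, the lowest point of
$B_t$ lies in $B_\tau\cap H$ for all $\tau\leq t$. These two facts give
\[-2\leq s(p,\tau)\leq1\quad\text{for }|p|\leq\tfrac1{n+1},\ 0\leq\tau\leq t.\]
Hence $|Ds|\leq C(n)$ on $D=\{|p|\leq\frac1{2n+2}\}$, and so
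$\int_D\det D^2s\,dp\leq C(n)$. By \eqref{seq} and Jensen's inequality, the mean
value of $s$ over $D$ decreases at a rate at least $c(n)$. Thus $c(n)t\leq3$.
\end{proof}

\subsection{Bounds for the speed}
Write $D_r=\{|p|<r\}$. For the rest of this section we assume that
$0<\tau<T<T_B/2$ and
\be\label{assume}
|s|\leq M\quad\text{in }D_{3r}\times[0,2T].
\ee
The positive constants $c,C$ below depend only on $n,r,M,\tau,T$. By convexity,
$|Ds|\leq L:=2M/r$ in $D_{2r}\times[0,2T]$.

\begin{lemm}\label{speed}
We have $c\leq w\leq C$ in $D_r\times[\tau/2,T]$.
\end{lemm}
\begin{proof}
Let $p\in D_r$ and $0<\rho\leq r$. On the ball of radius $\rho$ about $p$, the mean
value of $\det D^2s$ is at most $(L/\rho)^n$. By Jensen's inequality, the mean
value of $-s_t$ is at least $(\rho/L)^{n\al}$. A convex function does not exceed
its mean value at the center of a ball. Therefore
\[s(p,t)\leq s(p,0)+L\rho-t(\rho/L)^{n\al}.\]
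Since $n\al<1$, a small choice of $\rho$ gives $s(p,0)-s(p,t)\geq c$ for
$t\geq\tau/2$.

Put $\beta=\frac n{2n+2}$ and $q=-s_t=1/w$. By Theorem \ref{known}(1), $t^\beta q$
is nondecreasing in $t$. Hence
\[c\leq\int_0^tq(p,t')\,dt'\leq\frac{t\,q(p,t)}{1-\beta},\qquad
2^{-\beta}t\,q(p,t)\leq\int_t^{2t}q(p,t')\,dt'\leq2M.\qedhere\]
\end{proof}

\subsection{Local $C^2$ estimates}

\begin{lemm}\label{c2}
We have $cI\leq D^2s\leq CI$ in $D_{r/2}\times[\tau/2,T]$. In
$D_{r/4}\times[\tau,T]$, each derivative of $s$ is bounded in terms of its order
and of $n,r,M,\tau,T$.
\end{lemm}
\begin{proof}
Fix $t\in[\tau/2,T]$, $p\in D_{r/2}$ and a unit vector $e$. We restrict $s$ and $w$
to the segment $p+\sigma e$, $0\leq\sigma\leq r/2$, and denote $d/d\sigma$ by a
prime. Formula \eqref{cubic} and Theorem \ref{known}(2) give
\[|ws'''-3w's''|\leq C(ws'')^{3/2}.\]
Let $z=w^{3/2}(s'')^{-1/2}$. By Lemma \ref{speed},
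\[|z'|=\tfrac12w^{1/2}(s'')^{-3/2}|ws'''-3w's''|\leq Cw^2\leq C.\]
It follows that
\[2L\geq\int_0^{r/2}s''\,d\sigma=\int_0^{r/2}\frac{w^3}{z^2}\,d\sigma
\geq c\int_0^{r/2}\frac{d\sigma}{(z(0)+C\sigma)^2}.\]
The last integral tends to infinity as $z(0)\to0$. Hence $z(0)\geq c$, which means
that $s_{ee}(p,t)\leq C$. The lower bound for $D^2s$ now follows from the lower
bound for $w$.

Equation \eqref{seq} is therefore uniformly parabolic, and its right hand side is
concave in $D^2s$. Krylov's interior estimate \cite{K} and the Schauder estimates
complete the proof.
\end{proof}

\section{Solvability and continuous dependence}\label{solv}

\begin{prop}\label{wp}
Let $E\in\C$. There is a solution $E_t\in\C$, $0<t<\infty$, starting from $E$, and
it satisfies $|C|^2\leq c(n)/t$. Any solution starting from $E$ agrees with $E_t$
as long as it exists. If $E^j\to E$ in $\C$, then $E^j_t\to E_t$, and
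$\p E^j_t\to\p E_t$ locally smoothly for $t\in(0,\infty)$.
\end{prop}

We divide the proof into three steps. In all of them $U=U_E$.

\subsection{The approximate problem}
Choose smooth bodies $B^j\subset\inte B^{j+1}$ whose union is $\inte E$. Since
$|E|=\infty$, Lemma \ref{cap}(1) gives $T_{B^j}\to\infty$. Let $E_t$ be the closure
of $\bigcup_jB^j_t$, and let $h(\cdot,t)$ be its support function. The support
functions of $B^j_t$ increase to $h$ and are bounded above by $h_E$. After a
rotation, they therefore satisfy \eqref{assume} near any point of $U$, uniformly
for large $j$. By Lemma \ref{c2} they converge in
$C^\infty_{loc}(U\times(0,\infty))$. Thus $h$ solves \eqref{heq} there, and the
bound for the cubic form passes to the limit. So does Lemma \ref{cap}: for a
half-space $H=\{x\cdot y\geq c\}$ we have
\begin{align}
&E_t\cap H\neq\emptyset\quad\text{if }|E\cap H|>c_1t^\ga,\label{in}\\
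&|E\cap H|\geq c_2t^\ga\quad\text{if $y\in U$ and }E_t\cap H\neq\emptyset.\label{out}
\end{align}

We claim that every outer unit normal $y$ of $E_t$, at any point $x\in\p E_t$,
belongs to $U$. Suppose not. The caps of $E$ in the direction $y$ then have
infinite volume, so \eqref{in} gives $x\cdot y=h(y,t)=h_E(y)$. Fix $y_0\in U$.
Since $h_E(y)<\infty$, the direction of $y+\e y_0$ belongs to $U$ for every
$\e>0$. Consider the cap
\[Z_\e=\{z\in E\mid (z-x)\cdot(y+\e y_0)\geq0\}.\]
We have $(z-x)\cdot y\leq0$ on $E$. Hence $Z_\e$ lies in the fixed compact set
$E\cap\{(z-x)\cdot y_0\geq0\}$, and in a slab $-C\e\leq(z-x)\cdot y\leq0$. Thus
$|Z_\e|\to0$ as $\e\to0$. This contradicts \eqref{out}, because
$x\in E_t\cap Z_\e$.

The claim shows that
\be\label{param}
\p E_t=\{Dh(y,t)\mid y\in U\},\qquad
E_t=\bigcap_{y\in U}\{x\cdot y\leq h(y,t)\}.
\ee
The map $y\mapsto Dh(y,t)$ is an immersion with outer normal $y$, and it depends
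smoothly on $t$. For $t$ in a bounded interval the sets $E_t$ contain a common
ball. Their boundaries are therefore radial graphs about its center, and the
immersed pieces are open in these graphs. It follows that $E_t$ is a solution. It
starts from $E$ because $B^j_t\to B^j$ as $t\to0$. It is unbounded because
$U\neq\Sn$.

\subsection{A comparison principle}
We may assume $0\in\inte E$, so that $h_E\geq\rho>0$ on $\Sn$. For $\mu>1$ put
\[h^\mu(y,t)=\mu\,h\big(y,\mu^{-(n+1)/\ga}t\big).\]
By \eqref{inv}, this is the support function of the solution which the above
construction produces from $\mu E$.

\begin{lemm}\label{comp}
Let $\mu>1$, $T>0$, and let $D_0\subset U$ be compact. There are $\e>0$ and a
compact set $D$, $D_0\subset D\subset U$, with the following property. If $f$ is a
smooth solution of \eqref{heq} on $D\times(0,T]$ and $f\leq h_E+\e$, then
$f\leq h^\mu$ on $D\times(0,T]$.
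\end{lemm}
\begin{proof}
Put $\mu'=\frac{1+\mu}2$, $\kappa=1-\mu'/\mu$ and $m(y)=|E\cap\{x\cdot y>0\}|$.
Let $y\in U$. Consider the homothety with ratio $\kappa$ about a point of $\mu E$
at which $x\cdot y$ is maximal. It maps $E\cap\{x\cdot y>0\}$ into
$\mu E\cap\{x\cdot y\geq\mu'h_E(y)\}$. Applying \eqref{in} to $\mu E$, we get
\be\label{lateral}
h^\mu(y,t)\geq\mu'h_E(y)\quad\text{for }0<t\leq T,\quad
\text{if }\kappa^{n+1}m(y)>c_1T^\ga.
\ee
By Fatou's lemma $m$ is lower semicontinuous on $\Sn$, and it is infinite outside
$U$. Hence $\{\kappa^{n+1}m\leq c_1T^\ga\}$ is a compact subset of $U$. Let
$D\subset U$ be a compact neighborhood of this set and of $D_0$, and let
$\e=(\mu'-1)\rho/2$.

By \eqref{lateral}, $f<h^\mu$ on $\p D\times(0,T]$. As $t\to0$, $h^\mu$ increases
to $\mu h_E$, uniformly on $D$ by Dini's theorem. So $f<h^\mu$ on $D\times(0,t_0]$
for some $t_0>0$. On $D\times[t_0,T]$ the difference $f-h^\mu$ satisfies a linear
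parabolic equation with bounded coefficients, and the maximum principle applies.
\end{proof}

\subsection{Uniqueness and continuity}
Let $F_t$ be any solution starting from $E$. Since $F_t\subset E$, its support
function is at most $h_E$ and solves \eqref{heq} on $U$. We apply Lemma \ref{comp}
and let $\mu\to1$. This gives $h_{F_t}\leq h(\cdot,t)$ on $U$, so $F_t\subset E_t$
by \eqref{param}. On the other hand, $B^j\subset\inte F_\delta$ for small
$\delta>0$. Hence $B^j_t\subset F_{t+\delta}\subset F_t$, and so $F_t=E_t$.

Now let $E^j\to E$, and let $h^j$ be the support function of $E^j_t$. We have
$h^j\leq h_{E^j}$, and $h_{E^j}\to h_E$ locally uniformly on $U$. So Lemma
\ref{comp} gives $\limsup h^j\leq h^\mu$ on $U\times(0,\infty)$ for every $\mu>1$.
Each $B^i$ lies in $\inte E^j$ for large $j$, which gives $\liminf h^j\geq h$.
Thus $h^j\to h$ on $U\times(0,\infty)$.

The same bounds show that, near any point of $U$, the compact solutions which
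approximate $E^j_t$ satisfy \eqref{assume} with constants independent of $j$. By
Lemma \ref{c2}, $h^j\to h$ in $C^\infty_{loc}(U\times(0,\infty))$. In view of
\eqref{param}, this completes the proof of Proposition \ref{wp}.

As a consequence of uniqueness and \eqref{inv}, for every $E\in\C$ we have
\be\label{equi}
(E_{t'})_{t}=E_{t'+t},\qquad (gE)_t=gE_{\la t}\quad\text{if }|\det g|=\la^{-\ga}.
\ee

\section{Classification of solitons}\label{sol}

\begin{lemm}\label{sol1}
Let $\tr V=\ga$. If $P\in\C$ is invariant under the flow $\varphi_\tau$ of $V$,
then $\p P_1$ is a $V$-soliton. Every $V$-soliton arises in this way.
\end{lemm}
\begin{proof}
If $P$ is invariant, then \eqref{equi} gives
\be\label{self}
P_{e^\tau}=\varphi_\tau P_1\quad\text{for all }\tau\in\R.
\ee
Differentiating at $\tau=0$, we obtain \eqref{soliton}.

Conversely, let $\p F$ be a $V$-soliton. By \eqref{solflow},
$F_t=\varphi_{\log t}F$ is a solution on $(0,\infty)$. In particular $F$ is
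unbounded. The closure $P$ of $\bigcup_tF_t$ is convex and invariant under
$\varphi_\tau$.

Suppose that $P$ contains a line. Then every interior point of $P$ is the center
of ellipsoids in $\inte P$ of arbitrarily large volume. Each of these lies in
$\inte F_\delta$ for small $\delta$. By the avoidance principle
$\inte P\subset F_1$, so $F=P$. This is impossible, since $\p F$ is positively
curved. Hence $P\in\C$, and $F_t=P_t$ by Proposition \ref{wp}.
\end{proof}

\begin{lemm}\label{sol2}
If $P,P'$ are generalized cones and $P_1=P_1'$, then $P=P'$.
\end{lemm}
\begin{proof}
Let $\varphi_\tau$ and $\varphi'_\tau$ be the flows of fields of trace $\ga$ which
preserve $P$ and $P'$ respectively. The affine maps which preserve $P_1$ form a
closed subgroup $\Gamma$ of the affine group. Let $\mathfrak g$ be its Lie
algebra.

By \eqref{equi}, $P_t=P'_t$ for $t\geq1$. So \eqref{self} shows that
$k(\tau)=\varphi_{-\tau}\varphi'_\tau$ belongs to $\Gamma$ for $\tau\geq0$. The
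real analytic function $k^{-1}dk/d\tau$ therefore takes values in $\mathfrak g$
for $\tau>0$, and hence for all $\tau$. It follows that $k(\tau)\in\Gamma$ for all
$\tau$, that is, $P_t=P'_t$ for all $t>0$. Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The first two assertions follow from Lemmas \ref{sol1} and \ref{sol2}.

Let $\p F$ be a $V$-soliton with $\tr V\leq0$. By \eqref{solflow}, $F$ is the
slice $t=0$ of a solution defined on $(-\infty,0]$. We apply Theorem \ref{known} or
Proposition \ref{wp}, starting at time $-T$. This gives $|C|^2\leq c(n)/T$ on
$\p F$ for every $T$, so $C=0$. By the Pick--Berwald theorem \cite{NS}, $\p F$ is a
quadric.

It remains to exclude a sheet of a hyperboloid. Such a sheet is a $V_0$-soliton
for a dilation field $V_0$ with $\tr V_0>0$. The field $V-V_0$ is then tangent to
the hyperboloid, so it generates Lorentz transformations and has trace zero. This
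contradicts $\tr V\leq0$.
\end{proof}

The next lemma recognizes a soliton from the shapes of its time slices. No
continuity of $L_t$ in $t$ is assumed.

\begin{lemm}\label{sol3}
Let $G\in\C$. Suppose that for each $t>0$ there is an affine map $L_t$ with
$|\det L_t|=t^\ga$ and $G_t=L_tG_1$, and that the maps $L_t$ are bounded for
$1\leq t\leq2$. Then $G$ is a generalized cone.
\end{lemm}
\begin{proof}
Let $\Gamma$ be the group of affine maps which preserve $G_1$. Its Lie algebra
$\mathfrak g$ consists of the affine vector fields tangent to $\p G_1$. Let
$\mathfrak m$ be a complement of $\mathfrak g$ in the space of all affine vector
fields.

Choose $t_j\downarrow1$ such that $L_{t_j}\to L$. Then $L\in\Gamma$ and
$|\det L|=1$. For large $j$ we can write
\[L_{t_j}L^{-1}=\exp(V_j)\exp(W_j),\qquad V_j\in\mathfrak m,\quad
W_j\in\mathfrak g,\quad V_j,W_j\to0.\]
Thus $G_{t_j}=\exp(V_j)G_1$. We evaluate the support functions of both sides at
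the normal $\nu$ of a fixed point of $\p G_1$. At this point we get
\be\label{expand}
-(t_j-1)K^\al+O\big((t_j-1)^2\big)=\langle V_j,\nu\rangle+O(|V_j|^2).
\ee
If $|V_j|/(t_j-1)$ were unbounded, a subsequence of $V_j/|V_j|$ would converge to
a nonzero element of $\mathfrak m\cap\mathfrak g$, which is impossible. So, along a
subsequence, $V_j/(t_j-1)\to V$. By \eqref{expand}, $\p G_1$ is a $V$-soliton.

If all elements of $\mathfrak g$ have trace zero, then $\tr V_j=\ga\log t_j$, and
so $\tr V=\ga$. Otherwise we add an element of $\mathfrak g$ to $V$ to make
$\tr V=\ga$. By Lemma \ref{sol1}, $G_1=P_1$ for some generalized cone $P$.

Let $0<t<1$, and put $P'=L_tP$, which is again a generalized cone. By
\eqref{equi}, $P'_t=L_tP_1=G_t$, and hence $P'_1=G_1=P_1$. Lemma \ref{sol2} gives
$P'=P$. Thus $G_t=P_t$ for all $t<1$, and so $G=P$.
\end{proof}

\section{Convergence}\label{conv}

In this section we prove Theorem \ref{main}. In the first three subsections the
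origin is placed at a lowest point of $E$, and we write
$Z_\sigma=E\cap\{x_{n+1}\leq\sigma\}$.

\subsection{Compactness}
The set $g_\la Z(\la)$ is a cap of $g_\la E$. Let $y_\la$ be its outer unit
direction, and put $z_\la=g_\la(0)$. This cap lies in a fixed ball and contains a
ball of fixed radius. By convexity, every $x\in g_\la E$ satisfies
\be\label{pointed}
(x-z_\la)\cdot y_\la\leq0,\qquad
|x-z_\la|\leq C\max\{1,-(x-z_\la)\cdot y_\la\},
\ee
with $C$ independent of $\la$. Also, $g_\la E$ contains a ray from $z_\la$.

By Blaschke's selection theorem, every sequence $g_{\la_j}E$ has a convergent
subsequence. Its limit contains a ball and a ray, and by \eqref{pointed} it
contains no line. Hence the limit belongs to $\C$. Since
$g_\la E_{\la t}=(g_\la E)_t$ by \eqref{equi}, part (1) follows from Proposition
\ref{wp}.

\subsection{The criterion for convergence}

\begin{lemm}\label{bounded}
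For $t$ in a compact subset of $(0,\infty)$, the maps $g_\la g_{t\la}^{-1}$ are
bounded uniformly for large $\la$.
\end{lemm}
\begin{proof}
These maps have determinant $\pm t^\ga$, so it is enough to treat $t\geq1$. The
set $E$ has a recession direction with positive last coordinate. Hence the area of
$E\cap\{x_{n+1}=\sigma\}$ is nondecreasing in $\sigma$, and so is
$|Z_\sigma|/\sigma$. By convexity, $Z_{a\sigma}\subset aZ_\sigma$ for $a\geq1$.
Together these facts give $Z(t\la)\subset t^\ga Z(\la)$, so the sets
$g_\la Z(t\la)$ are uniformly bounded.

The set $g_\la Z(t\la)$ is the image of $g_{t\la}Z(t\la)$ under
$g_\la g_{t\la}^{-1}$. The latter set lies in a fixed ball and contains a ball of
fixed radius. The lemma follows.
\end{proof}

If $g_\la E$ converges, then $g_\la\p E_\la$ converges by part (1). Conversely,
suppose that $g_\la\p E_\la$ converges. By part (1) its limit is $\p F$, where
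$F=\lim g_\la E_\la\in\C$. Let $G=\lim g_{\la_j}E$ be any limit point with
$\la_j\to\infty$. Then $G_1=F$. For every $t>0$ we have
\[G_t=\lim_{j\to\infty}\big(g_{\la_j}g_{t\la_j}^{-1}\big)
\big(g_{t\la_j}E_{t\la_j}\big)=L_tF,\]
where $L_t$ is a limit point of the maps $g_{\la_j}g_{t\la_j}^{-1}$. By Lemmas
\ref{bounded} and \ref{sol3}, $G$ is a generalized cone. By Lemma \ref{sol2}, it is
determined by $F$. Thus $g_\la E$ has only one limit point, and so it converges.
Together with Theorem \ref{class}, this proves part (2).

\subsection{Definable initial sets}
We use two standard properties of o-minimal expansions of the real field, see
\cite[Chapters 3 and 6]{D}. First, a bounded definable function of one variable has
a limit at infinity. Second, a definable family of nonempty sets admits a definable
choice function.

Let $E$ be definable. The conclusion of Lemma \ref{john} for $Z_\sigma$ is a first
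order condition on $(\sigma,k)$. So we can choose the maps $k=k_\sigma$ definably
in $\sigma$. For each $x$, the function
$\sigma\mapsto\operatorname{dist}(x,k_\sigma E)$ is definable and bounded by $|x|$.
Therefore $k_\sigma E$ converges as $\sigma\to\infty$.

By the same argument the convex bodies $k_\sigma Z_\sigma$ converge. Their volumes
$v_\sigma$ thus have a positive limit. Define $\sigma=\sigma(\la)$ by
$|Z_\sigma|=\la^\ga$, and put
\[g_\la=v_\sigma^{-\frac1{n+1}}k_\sigma.\]
Then \eqref{norm} holds and $g_\la E$ converges. Part (3) now follows from part
(2).

\subsection{Generic initial sets}
Let $\mathcal X$ be the space of coercive convex functions $\R^n\to\R$. A convex
function is coercive exactly when its minimum on some sphere about $0$ exceeds its
value at $0$. So $\mathcal X$ is open in the completely metrizable space of all
finite convex functions, and it is a Baire space.

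Let $\mathcal P$ be a countable dense subset of
$\{\phi\in\mathcal X\mid\phi\geq\phi(0)=0\}$. For $\phi\in\mathcal P$ and an
integer $m\geq1$, let $\mathcal O(\phi,m)$ be the set of $f\in\mathcal X$ for which
there are $R,\sigma>m$ with
\[\max_{|x|\leq m}\Big|\frac{f(Rx)}\sigma-\phi(x)\Big|<\frac1m.\]
This set is open. To see that it is dense, let $f\in\mathcal X$ and $\rho>0$. Take
a globally Lipschitz convex function $f_0$ which equals $f$ for $|x|\leq\rho$, and
put
\[f_R(x)=\max\Big\{f_0(x),\ R^2\Big(\phi\Big(\frac xR\Big)-\frac1{2m}\Big)\Big\}
\in\mathcal X.\]
For large $R$ we have $f_R=f$ on $\{|x|\leq\rho\}$. Moreover, $R^{-2}f_R(Rx)$
converges locally uniformly to $\max\{0,\phi(x)-\frac1{2m}\}$ as $R\to\infty$.
Hence $f_R\in\mathcal O(\phi,m)$ for large $R$.

Let $f$ belong to the residual set $\bigcap\mathcal O(\phi,m)$, let $E=\epi f$, and
let $G\in\C$. After a unimodular affine map, we may assume that $G=\epi\psi$, where
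$\psi:\R^n\to[0,\infty]$ is convex, lower semicontinuous and coercive, with
$\psi(0)=0$. The finite convex functions $\inf_z\{\psi(z)+i|x-z|\}$ are coercive
and increase to $\psi$ as $i\to\infty$. So $G$ is a limit of epigraphs of elements
of $\mathcal P$.

By a diagonal argument there are $R_j,\sigma_j\to\infty$ such that $k_jE\to G$,
where
\[k_j(x',x_{n+1})=(x'/R_j,\ x_{n+1}/\sigma_j).\]
Define $\la_j\to\infty$ by $\det k_j=\la_j^{-\ga}$. The sets $k_jZ(\la_j)$ are the
horizontal caps of $k_jE$ of volume one, so they converge to the corresponding cap
of $G$. As in Remark \ref{rmk1}, a subsequence of $g_{\la_j}k_j^{-1}$ converges to
a unimodular map $L$. Then $g_{\la_j}E\to LG$, and part (1) gives
$g_{\la_j}\p E_{\la_j}\to L\p G_1$. This completes the proof of Theorem \ref{main}.

\begin{rmk}
Suppose that the recession cone $P$ of $E$ has interior points. Then the dilations
$g_\la=\la^{-\frac{n+2}{2n+2}}I$ form a normalization, and $g_\la E\to P$. So,
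with no further assumption on $E$, $t^{-\frac{n+2}{2n+2}}\p E_t$ converges locally
smoothly to the hyperbolic affine sphere $\p P_1$.
\end{rmk}

\begin{rmk}
Affine spheres do not exhaust the possible limits. The epigraph of
$\sum_i|x_i|^{p_i}$, where $p_i\geq1$, is a generalized cone. By \eqref{self}, the
lowest point of the corresponding solution has height
\[c\,t^{\ga/(1+\sum_i1/p_i)}.\]
The half-cylinder $\Omega\times[0,\infty)$ over any convex body $\Omega\subset\R^n$
is also a generalized cone. Its solution evolves by the vertical stretching
$x_{n+1}\mapsto t^\ga x_{n+1}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{A96} B. Andrews, \emph{Contraction of convex hypersurfaces by their affine
normal}, J. Differential Geom. 43 (1996), 207--230.

\bibitem{A00} B. Andrews, \emph{Motion of hypersurfaces by Gauss curvature},
Pacific J. Math. 195 (2000), 1--34.

\bibitem{Ca} E. Calabi, \emph{Complete affine hyperspheres I}, Symposia Mathematica
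X, Academic Press, 1972, 19--38.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity of the
Monge--Amp\`ere equation $\det(\p^2u/\p x_i\p x_j)=F(x,u)$}, Comm. Pure Appl. Math.
30 (1977), 41--68.

\bibitem{CCD} B. Choi, K. Choi and P. Daskalopoulos, \emph{Convergence of Gauss
curvature flows to translating solitons}, Adv. Math. 397 (2022), 108207.

\bibitem{CDKL} K. Choi, P. Daskalopoulos, L. Kim and K.-A. Lee, \emph{The evolution
of complete non-compact graphs by powers of Gauss curvature}, J. Reine Angew. Math.
757 (2019), 131--158.

\bibitem{Ch85} B. Chow, \emph{Deforming convex hypersurfaces by the $n$th root of
the Gaussian curvature}, J. Differential Geom. 22 (1985), 117--138.

\bibitem{Ch91} B. Chow, \emph{On Harnack's inequality and entropy for the Gaussian
curvature flow}, Comm. Pure Appl. Math. 44 (1991), 469--483.

\bibitem{D} L. van den Dries, \emph{Tame Topology and O-minimal Structures},
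Cambridge University Press, 1998.

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire
graphs}, Ann. of Math. 130 (1989), 453--471.

\bibitem{K} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the
Second Order}, Reidel, 1987.

\bibitem{LM} L. L. de Lima and J. F. Montenegro, \emph{Classification of solitons
for the affine curvature flow}, Comm. Anal. Geom. 7 (1999), 731--753.

\bibitem{LT1} J. Loftin and M.-P. Tsui, \emph{Ancient solutions of the affine normal
flow}, J. Differential Geom. 78 (2008), 113--162.

\bibitem{LT2} J. Loftin and M.-P. Tsui, \emph{Limits of solutions to a parabolic
Monge--Amp\`ere equation}, in Recent Advances in Geometric Analysis, Adv. Lect.
Math. 11, International Press, 2010.

\bibitem{NS} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry}, Cambridge
University Press, 1994.

\bibitem{ST} G. Sapiro and A. Tannenbaum, \emph{On affine plane curve evolution},
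J. Funct. Anal. 119 (1994), 79--120.

\bibitem{SW} C. Sch\"utt and E. Werner, \emph{The convex floating body}, Math.
Scand. 66 (1990), 275--290.

\bibitem{U} J. Urbas, \emph{Complete noncompact self-similar solutions of Gauss
curvature flows I. Positive powers}, Math. Ann. 311 (1998), 251--274.

\bibitem{VZ} J. L. V\'azquez and E. Zuazua, \emph{Complexity of large time behaviour
of evolution equations with bounded data}, Chinese Ann. Math. Ser. B 23 (2002),
293--310.

\bibitem{W} A. J. Wilkie, \emph{Model completeness results for expansions of the
ordered field of real numbers by restricted Pfaffian functions and the exponential
function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
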